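\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Noetherian algebras of GK dimension less than three]
{Minimal ideals and noetherian algebras of GK dimension less than three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bell proved that finitely generated simple Goldie algebras of quadratic growth are noetherian. We extend this theorem in two directions, over an arbitrary field. First, simplicity can be replaced by the assumption that the algebra is prime and has a minimal nonzero ideal. Second, a finitely generated simple algebra of GK dimension less than $3$, not assumed to be Goldie, is noetherian as soon as it contains one algebra of quadratic growth of the first kind. In both cases the Krull dimension is at most $1$, and the bound $3$ is sharp for this conclusion. For example, in characteristic zero every finitely generated domain of GK dimension less than $3$ that contains the Weyl algebra is simple and noetherian.
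\end{abstract}

\maketitle

\section{Introduction}
This paper concerns chain conditions that are forced by slow growth. Throughout, $k$ is an arbitrary field, algebras are unital $k$-algebras, and subalgebras contain the identity. A \emph{frame} of a finitely generated algebra $A$ is a finite dimensional generating subspace $V$ with $1\in V$. The \emph{GK dimension} of $A$ is
$${\rm GKdim}(A)\ =\ \limsup_{n\to\infty}\frac{\log \dim(V^n)}{\log n},$$
and $A$ has \emph{quadratic growth} if $\dim(V^n)/n^2$ stays between two positive constants. Our general references are Krause and Lenagan \cite{KL} for growth, and McConnell and Robson \cite{MR} for Goldie rings and Krull dimension. The words Goldie and noetherian refer to both sides. For prime algebras of finite GK dimension, the left and right Goldie conditions agree by a result of Irving and Small \cite{IS}.

Bell \cite[Theorem 1.1]{Be} showed that a finitely generated simple Goldie algebra of quadratic growth is noetherian, with Krull dimension at most $1$. (The theorem is stated there with equality. The counting argument gives the upper bound, and equality holds unless the algebra is artinian. The same is true of the results below.) His proof compares two estimates. Torsion modules grow at most linearly because the growth of the algebra is quadratic, and nonzero modules grow at least linearly because the algebra is simple. The comparison gives no information about finite dimensional subquotients, and it breaks down if the growth is faster than quadratic. We prove one theorem for each of these two situations.

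\begin{theorem}\label{thm: minimal}
Let $B$ be a finitely generated prime Goldie algebra with a frame $U$ such that $\liminf_n \dim(U^n)/n^2<\infty$. Suppose that $B$ has a minimal nonzero ideal $I$. Then:
\begin{enumerate}
\item $B$ is noetherian and has Krull dimension at most $1$;
\item $B/I$ is finite dimensional;
\item ${\rm Ext}^i_B(M,N)$ is finite dimensional for all $i\ge 0$ and all finitely generated torsion modules $M$ and $N$.
\end{enumerate}
\end{theorem}

The case $I=B$ of (1) contains Bell's theorem. The hypothesis on ideals holds, for instance, if $B$ has the descending chain condition on two-sided ideals. It is also close to being necessary. For prime Goldie algebras of quadratic growth whose finite dimensional simple factors have bounded PI degree, we show in Proposition \ref{prop: converse} that it is equivalent to (1).

Our second theorem allows any GK dimension below $3$ and makes no Goldie assumption on the algebra itself.

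\begin{theorem}\label{thm: three}
Let $A$ be a finitely generated simple algebra with ${\rm GKdim}(A)<3$. Suppose that $A$ contains a finitely generated prime Goldie subalgebra $B$ of quadratic growth which has a minimal nonzero ideal. Then $A$ is noetherian and has Krull dimension at most $1$.
\end{theorem}

Here Bell's theorem is the case $B=A$. We do not assume that $A$ is a finite $B$-module or that $A$ lies in the quotient ring of $B$. The statement is false in GK dimension $3$. For domains, the simplicity of $A$ is inherited from a simple subalgebra, and we obtain the following.

\begin{cor}\label{cor: domain}
Let $A$ be a finitely generated domain with ${\rm GKdim}(A)<3$ that contains a finitely generated simple subalgebra of quadratic growth. Then $A$ is simple and noetherian, its Krull dimension is at most $1$, and each of its one-sided ideals has two generators. This applies if ${\rm char}\,k=0$ and $xy-yx=1$ for some $x,y\in A$, and also if $xy=qyx$ for some units $x,y\in A$ and some $q\in k^*$ that is not a root of unity.
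\end{cor}

Several earlier results are related to these. Smith and Stafford \cite{SS} proved that the ring of differential operators on an irreducible affine curve, over an algebraically closed field of characteristic zero, is noetherian and has a minimal nonzero ideal of finite codimension. Theorem \ref{thm: minimal} shows that in quadratic growth the existence of the minimal ideal forces the other two properties. For the Weyl algebra, part (3) is due to McConnell and Robson \cite{MR1}. Bell, Brown, Nazemian and Smertnig \cite{BBNS} study factorization in non-simple prime algebras of quadratic growth, with the noetherian property as a hypothesis. Bell and Smoktunowicz \cite{BS} treat domains of GK dimension less than $3$ under a different assumption, the existence of a locally nilpotent derivation.

Section 2 contains the proofs. In Section 3 we discuss the sharpness of the hypotheses and say what we have not been able to prove.

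\section{Proofs}
Theorem \ref{thm: minimal} is trivial for finite dimensional algebras. So throughout this section $B$, $U$ and $I$ are as in that theorem, $B$ is infinite dimensional, and $f(n)=\dim(U^n)$. Modules are right modules unless we say otherwise, and every statement has a left-handed version.

We use the following parts of Goldie's theory \cite[Chapter 2]{MR} without comment. The algebra $B$ has a simple artinian quotient ring $Q$, which is flat over $B$. Every essential one-sided ideal, and in particular every nonzero ideal, contains a regular element. An element of a module is \emph{torsion} if some regular element kills it, and finitely many torsion elements are killed by a single regular element. Thus a finitely generated torsion module is an image of $(B/aB)^r$ for some regular $a$ and some $r$.

Since $B$ is prime, $I$ lies in every nonzero ideal and $I^2=I$. Hence a module is either faithful or killed by $I$. If $x$ is an element of a module and $xI\ne 0$, then $xB$ is faithful and so infinite dimensional. The spaces $xU^n$ therefore increase strictly, and
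\begin{equation}\label{eq: lower}
\dim(xU^n)\ \ge\ n+1\qquad\text{whenever } xI\ne 0.
\end{equation}

The first lemma adapts the counting argument of \cite{Be}.

\begin{lemma}\label{lem: count}
Let $M$ be a finitely generated torsion module. There is a constant $c(M)$ such that the following hold.
\begin{enumerate}
\item $\liminf_n\dim(EU^n)/n\le c(M)$ for every finite dimensional subspace $E\subseteq M$.
\item A chain of submodules of $M$ has at most $c(M)$ faithful factors.
\item $M$ has a finite filtration in which each factor is simple or is killed by $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M$ as an image of $(B/aB)^r$ with $a\in U^m$ regular. Since $f$ is increasing, there is a constant $C$ such that $f(3n)\le Cn^2$ for infinitely many $n$. Let $g(j)$ be the dimension of the image of $U^j$ in $B/aB$. Then $g$ is nondecreasing, and $g(j)\le f(j)-f(j-m)$ for $j\ge m$ because $aU^{j-m}\subseteq U^j$. For large $n$ as above,
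$$n\,g(2n)\ \le\ \sum_{j=2n+1}^{3n}\big(f(j)-f(j-m)\big)\ \le\ m f(3n)\ \le\ Cmn^2.$$
When $n$ is large, $EU^n$ lies in the image of the direct sum of $r$ copies of $U^{2n}$. So (1) holds with $c(M)=Cmr$.

Suppose that a chain has $s$ faithful factors. In each of them choose an element not killed by $I$, and let $E$ be spanned by lifts of these elements. By (\ref{eq: lower}) we have $\dim(EU^n)\ge s(n+1)$, which gives (2).

For (3), take a finite filtration with as many faithful factors as possible, and let $P$ be one of the faithful factors. If $P'$ is a faithful submodule of $P$, then $P/P'$ is not faithful, so $PI\subseteq P'$. Put $T=\{x\in PI : xI=0\}$. Since $PI^2=PI\ne0$, we have $T\ne PI$. Any submodule of $PI$ properly containing $T$ is faithful and hence equals $PI$. Thus $PI/T$ is simple, while $T$ and $P/PI$ are killed by $I$.
\end{proof}

The difficulty is to control the factors killed by $I$, which Lemma \ref{lem: count} does not count. We do this by comparing left and right modules, using the next lemma.

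\begin{lemma}\label{lem: fredholm}
Let $Y$ be a faithful simple torsion module and let $b\in B$ be regular. Then the map $y\mapsto yb$ on $Y$ has finite dimensional kernel and cokernel.
\end{lemma}
\begin{proof}
Let the division algebra $\Delta={\rm End}_B(Y)$ act on the left. If $Y$ were finite dimensional over $\Delta$, then $B$ would be simple artinian by the density theorem and would have no nonzero torsion module. So $Y$ is infinite dimensional over $\Delta$. Fix $0\ne v\in Y$. The spaces $\Delta vU^j$ must increase strictly, so there are elements $v_j\in vU^j$, $j\ge0$, that are linearly independent over $\Delta$.

Let $\delta_1,\ldots,\delta_s\in\Delta$ be linearly independent over $k$, and let $E$ be spanned by the $\delta_iv$. The $s(n+1)$ elements $\delta_iv_j$ with $j\le n$ lie in $EU^n$ and are linearly independent over $k$. Hence $s\le c(Y)$, and $\Delta$ is finite dimensional.

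The kernel of $b$ is a $\Delta$-subspace of $Y$. If it contains elements $w_1,\ldots,w_t$ that are independent over $\Delta$, then $(w_1,\ldots,w_t)$ generates $Y^t$ by the density theorem. So $Y^t$ is an image of $B/bB$, and $t\le c(B/bB)$. The kernel therefore has finite dimension $\kappa$ over $k$.

Finally, let $b\in U^m$ with $m\ge1$, and let $s$ be an integer with $s\le\dim(Y/Yb)$. For all large $j$,
$$s\ \le\ \dim(vU^j)-\dim(vU^{j-m}b)\ \le\ \dim(vU^j)-\dim(vU^{j-m})+\kappa.$$
Thus $\liminf_n\dim(vU^n)/n\ge(s-\kappa)/m$, and so $s\le\kappa+m\,c(Y)$.
\end{proof}

\begin{lemma}\label{lem: MI}
If $M$ is a finitely generated torsion module, then $MI$ has finite length.
\end{lemma}
\begin{proof}
It is enough to show that $M\otimes_BI$ has finite length. If $Z$ is killed by $I$, then $Z\otimes_BI=0$ because $I=I^2$. By Lemma \ref{lem: count}(3) and right exactness, we need only consider $Y\otimes_BI$ for a faithful simple torsion module $Y$.

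Fix a regular element $a\in I$. We claim that $Y\otimes_B(I/Ba)$ is finite dimensional. Apply Lemma \ref{lem: count}(3) to the left module $B/Ba$ and intersect with $I/Ba$. This gives a finite filtration of $I/Ba$ in which each factor $L$ is simple or satisfies $IL=0$. If $IL=0$, then $Y\otimes_BL=0$ because $Y=YI$. If $L$ is simple, it is an image of $B/Bb$ for some regular $b$. Then $Y\otimes_BL$ is an image of $Y/Yb$, which is finite dimensional by Lemma \ref{lem: fredholm}. This proves the claim.

Define $\phi:Y\to Y\otimes_BI$ by $\phi(y)=y\otimes a$, and let $\mu:Y\otimes_BI\to Y$ be multiplication. By the claim, $\phi(Y)$ has finite codimension. Also $\mu\phi(y)=ya$, so $\ker(\mu)\cap\phi(Y)$ is finite dimensional by Lemma \ref{lem: fredholm}. Hence $\ker(\mu)$ is finite dimensional. As $\mu$ is a homomorphism to a simple module, $Y\otimes_BI$ has finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minimal}]
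Let $b$ be regular, and choose a regular element $a\in bI$. By Lemma \ref{lem: MI}, the module $(B/a^2B)I=I/a^2B$ has finite length. It contains $aB/a^2B\cong B/aB$, which maps onto $B/bB$. It follows that
\begin{equation}\label{eq: length}
\text{every finitely generated torsion $B$-module has finite length.}
\end{equation}
Essential right ideals are therefore finitely generated. Every right ideal is a direct summand of an essential one, so $B$ is right noetherian. In a descending chain of right ideals the uniform dimension is eventually constant. From that point on the factors are torsion, and so have finite length. Thus $B$ has right Krull dimension at most $1$, and (1) follows by symmetry.

For (2) we use three standard results. By Bergman's gap theorem, a finitely generated algebra with frame $V$ either has at most linear growth or satisfies $\dim(V^n)\ge n^2/2$ for all $n$ (see the proof of \cite[Theorem 2.5]{KL}). In the first case it satisfies a polynomial identity \cite{SSW}. Finally, simple modules over a finitely generated PI algebra are finite dimensional \cite[13.10.3]{MR}. Lemma \ref{lem: count}(1) puts $B/I$ in the first case. Since $B/I$ has finite length, it is finite dimensional.

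By (2) and Lemma \ref{lem: fredholm}, a regular element $a$ acts with finite dimensional kernel and cokernel on every simple torsion module. By (\ref{eq: length}) it does so on $N$, and this is (3) for $M=B/aB$. In general there is an exact sequence $0\to M'\to(B/aB)^r\to M\to0$ with $M'$ finitely generated and torsion. Now (3) follows by induction on $i$ from the exact sequence
$${\rm Ext}^{i-1}_B(M',N)\longrightarrow{\rm Ext}^i_B(M,N)\longrightarrow{\rm Ext}^i_B(B/aB,N)^r,$$
in which the first term is zero when $i=0$.
\end{proof}

We turn to Theorem \ref{thm: three}. From now on $B$ has quadratic growth, and $R$ is a finitely generated algebra with $B\subseteq R$ and ${\rm GKdim}(R)<3$. The \emph{rank} of a $B$-module $M$ is the length of the $Q$-module $M\otimes_BQ$. For domains, the next lemma goes back to Borho and Kraft \cite{BK}.

\begin{lemma}\label{lem: rank}
$R$ has finite rank as a right $B$-module and as a left $B$-module.
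\end{lemma}
\begin{proof}
Let $S$ be the simple $Q$-module, let $D={\rm End}_Q(S)$, and let $r=\dim_D S$. A $D$-subspace of $S$ that is stable under $B$ is stable under $Q$, since regular elements act on it injectively and hence bijectively. So if $0\ne s\in S$, the spaces $DsU^j$ increase strictly until they reach $S$. Hence there are $u_1,\ldots,u_r\in U^r$ such that the $su_i$ span $S$ over $D$. The map $u\mapsto(su_1u,\ldots,su_ru)$ is then injective on $B$, and so
$$\dim(sU^{n+r})\ \ge\ f(n)/r.$$
The same bound holds for any non-torsion element of any $B$-module, because some homomorphism to $S$ is nonzero on that element.

Let $V\supseteq U$ be a frame of $R$. If no quotient $V^jB/V^{j-1}B$ were torsion, each would contain a non-torsion element coming from $V^j$. We would get $\dim(V^{2n+r})\ge nf(n)/r$ for all $n$, contradicting ${\rm GKdim}(R)<3$. So $V^jB\otimes_BQ=V^{j-1}B\otimes_BQ$ for some $j$. This $Q$-submodule of $R\otimes_BQ$ has finite length, contains $1\otimes Q$, and is stable under left multiplication by $V$. It is therefore all of $R\otimes_BQ$.
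\end{proof}

Until the end of Proposition \ref{prop: bimodule} we assume in addition that
\begin{equation}\label{eq: standing}
R=B+IRI,\quad\text{and regular elements of $B$ are regular in $R$.}
\end{equation}
Our aim is to show that $R$ is finitely generated as a $B$-bimodule. The next four lemmas play the part that holonomicity plays for bimodules over the Weyl algebra.

By Lemma \ref{lem: rank} and (\ref{eq: standing}), we can fix a frame $V\supseteq U$ of $R$ so large that $R/VB$ is a torsion right module, $R/BV$ is a torsion left module, and $R$ is generated by $B$ and $IVI$. A \emph{lattice} is a right module $EB$, where $E$ is a finite dimensional subspace with $V\subseteq E\subseteq R$. For a finitely generated torsion module $M$, let $\ell(M)$ be the number of faithful factors in a composition series. This function is additive on exact sequences, and $\ell(M)=0$ if and only if $MI=0$.

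\begin{lemma}\label{lem: lattice}
Let $P=EB$ be a lattice, put $P_n=U^nP$, and let $a\in U^m$ be regular. Then
$$\liminf_{n\to\infty}\ \ell(P_n/aP_{n-m})\ <\ \infty.$$
Moreover, if $Z=BEB$, then $Z/aZ$ is a torsion right module and $(Z/aZ)I$ has finite length.
\end{lemma}
\begin{proof}
The modules $P_n$ and $aP_n$ are finitely generated and have the same rank as $R$, so the values of $\ell$ below are defined. Put $p(n)=\ell(P_n/P)$ and $W=U^nE$. Choose a regular element $b$ with $UEb\subseteq P$.

Build a chain $P=N_0\subseteq\cdots\subseteq N_t=P_n$ by adjoining one generator at a time, passing through $P_1,P_2,\ldots$ in order. Between $P_{j-1}$ and $P_j$, use generators $uw$ with $u\in U^{j-1}$ and $w\in UE$. Such a generator lies in $W$ and satisfies $uwb\in P_{j-1}$. Thus each factor $N_i/N_{i-1}$ is an image of $B/bB$, and it is generated by the image of $W\cap N_i$. If the factor is faithful, it is infinite dimensional, so this image is not stable under $U$. In that case the image of $WU\cap N_i$ is strictly larger. Hence there are at most $\dim(WU/W)$ faithful factors, and
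$$p(n)\ \le\ \ell(B/bB)\,\dim(WU/W).$$

Since $R/BV$ is a torsion left module, there are an integer $e\ge1$ and a regular element $c\in U^e$, both independent of $n$, such that $cEU\subseteq U^eE$. For $n\ge e$ we get $U^{n-e}cEU\subseteq W$. The subspace $U^{n-e}c$ has codimension $f(n)-f(n-e)$ in $U^n$, so
$$\dim(WU/W)\ \le\ \big(f(n)-f(n-e)\big)\dim(EU).$$
Quadratic growth gives $\liminf_n(f(n)-f(n-e))/n<\infty$. Therefore $\liminf_np(n)/n<\infty$, and so $p(n)-p(n-m)$ does not tend to infinity. Left multiplication by $a$ is injective on $R$, so $\ell(aP_{n-m}/aP)=p(n-m)$. Consequently
$$\ell(P_n/aP_{n-m})\ =\ p(n)-p(n-m)+\ell(P_m/aP)-p(m),$$
and the first assertion follows.

Since $Z$ is the union of the $P_n$, a finitely generated submodule $N$ of $Z/aZ$ is a subquotient of $P_n/aP_{n-m}$ for all large $n$. So $N$ is torsion and $\ell(N)$ is bounded independently of $N$. If we choose $N$ with $\ell(N)$ maximal, then $(Z/aZ)I\subseteq N$.
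\end{proof}

For a $B$-subbimodule $Z$ of $R$, put
$$\overline Z\ =\ \{x\in R : IxI\subseteq Z\}.$$
This is a subbimodule containing $Z$. We call $Z$ \emph{closed} if $V\subseteq Z$ and $\overline Z=Z$. Since $I^2=I$, the bimodule $\overline Z$ is closed whenever $V\subseteq Z$. If $Z$ is closed, then $R/Z$ is torsion on both sides, and $IxI\ne0$ for every nonzero $x\in R/Z$.

\begin{lemma}\label{lem: square}
Let $Z$ be closed.
\begin{enumerate}
\item If $N$ is a nonzero finitely generated right submodule of $R/Z$, then $UN/N$ is faithful.
\item If $x$ is a nonzero element of $R/Z$, then $\dim(U^nxU^n)\ge(n+1)^2$ for all $n\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $UNI\subseteq N$. Then $UNI=UNI^2\subseteq NI$, so $NI$ is a subbimodule. It is finitely generated on the right, and a single regular element kills its generators from the left. Its left annihilator is thus a nonzero ideal. So $INI=0$, which is impossible. This proves (1).

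For (2), put $N_{-1}=0$ and $N_i=U^ixB$. Each $N_i/N_{i-1}$ is faithful, by (1) when $i\ge1$ and because $xI\ne0$ when $i=0$. Hence some element of $U^ix$ has an image in $N_i/N_{i-1}$ that is not killed by $I$. Now apply (\ref{eq: lower}) for $i=0,\ldots,n$.
\end{proof}

\begin{lemma}\label{lem: layers}
Let $P$ be a lattice, and let $Z_0\subseteq\cdots\subseteq Z_s$ be closed subbimodules such that $P\cap Z_i\not\subseteq Z_{i-1}$ for $1\le i\le s$. Then $s\le\ell(UP/P)$.
\end{lemma}
\begin{proof}
Let $N_i$ and $N_i'$ be the images of $P\cap Z_i$ and $UP\cap Z_i$ in $R/Z_{i-1}$. Then $N_i\ne0$ and $UN_i\subseteq N_i'$, so $N_i'/N_i$ is faithful by Lemma \ref{lem: square}(1). By the modular law, the modules $N_i'/N_i$ are the successive factors of the chain $((UP\cap Z_i)+P)/P$ in $UP/P$.
\end{proof}

\begin{lemma}\label{lem: start}
Chains of closed subbimodules contained in $\overline{BVBVB}$ have bounded length.
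\end{lemma}
\begin{proof}
Put $P_j=U^jVB$ and $T_j=\overline{BVP_j}$. We first show that the ascending chain $(T_j)$ stabilizes. If $T_j\ne T_{j-1}$, then $VP_j\not\subseteq T_{j-1}$. By Lemma \ref{lem: layers}, applied to the lattice $VP_n$, this happens for at most $\ell(UVP_n/VP_n)$ values of $j\le n$. Choose $m$ and a regular element $a\in U^m$ with $UVa\subseteq VU^m$. Then $UVaP_{n-m}\subseteq VP_n$, and so
$$\ell(UVP_n/VP_n)\ \le\ \dim(UV)\,\ell(P_n/aP_{n-m}).$$
By Lemma \ref{lem: lattice}, the right side is bounded on an infinite set of $n$. So the chain stabilizes, and $\overline{BVBVB}=\overline{BEB}$ with $E=VU^jV$ for some $j$.

Now let $Z_0\subset\cdots\subset Z_s$ be a strict chain of closed subbimodules of $\overline{BEB}$, and choose $x_i\in Z_i\setminus Z_{i-1}$. Then $Ix_iI$ lies in $BEB\cap Z_i$ but not in $Z_{i-1}$. So for all large $n$ the lattice $U^nEB$ satisfies the hypothesis of Lemma \ref{lem: layers}. Hence $s\le\liminf_n\ell(U^{n+1}EB/U^nEB)$, which is finite by Lemma \ref{lem: lattice} with $a=1$ and $m=1$.
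\end{proof}

By Lemma \ref{lem: square}(2), each step in a chain of closed subbimodules contributes quadratic growth. An infinite chain is not yet a contradiction, since its steps might appear in very sparse degrees. The point of the next proof is to construct a chain whose $j$th step appears in degree $O(j)$.

\begin{prop}\label{prop: bimodule}
Under the assumptions {\rm (\ref{eq: standing})}, $R$ is a finitely generated $B$-bimodule. For every regular $a\in B$, the right $B$-module $R/aR$ is torsion and has finite length.
\end{prop}
\begin{proof}
The left module $BV^2/BV$ is torsion and has finite length. Let $\mathcal J$ be a finite set of maximal left ideals such that its composition factors are the modules $B/J$ with $J\in\mathcal J$. Right multiplication by elements of $V^{n-1}$ shows that $BV^{n+1}/BV^n$ is a sum of images of $BV^2/BV$. Hence every simple subquotient of the left module $R/BV$ is isomorphic to $B/J$ for some $J\in\mathcal J$.

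Put $X=BVB$ and $Z_0=\overline X$. We construct elements $x_1,x_2,\ldots$ and closed subbimodules $Z_h=\overline{Z_{h-1}+Bx_hB}$ such that
\begin{equation}\label{eq: step}
x_h\notin Z_{h-1},\qquad Jx_h\subseteq Z_{h-1}\ \text{ for some }J\in\mathcal J.
\end{equation}
Every nonzero torsion left module has a simple submodule, by (\ref{eq: length}). So as long as $Z_{h-1}\ne\overline{BVBVB}$, we can choose such an $x_h$ in $\overline{BVBVB}$. By Lemma \ref{lem: start}, we reach $Z_{j_0}=\overline{BVBVB}$ for some $j_0\ge0$.

Before continuing we fix some finite data. Let $b=b_0b_1$, where $b_0\in I$ is regular and $b_1$ is a regular element lying in every $J\in\mathcal J$. By the left-handed version of Lemma \ref{lem: lattice}, there is a chain of left $B$-modules
$$Xb=M_0\subseteq M_1\subseteq\cdots\subseteq M_t=X$$
in which each factor is simple or is killed by $I$. Whenever $M_i/M_{i-1}\cong B/J$ for some $J\in\mathcal J$, fix one such $J$ and choose $y_i$ with $M_i=M_{i-1}+By_i$ and $Jy_i\subseteq M_{i-1}$. Choose $d$ so that $V^d$ contains all the $y_i$ and $x_1,\ldots,x_{j_0}$.

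Suppose that $x_1,\ldots,x_j$ have been constructed, where $j\ge j_0$, that $x_h\in V^{dh}$ for each $h$, and that $Z_j\ne R$. We find $x_{j+1}\in V^{d(j+1)}$ satisfying (\ref{eq: step}).

Since $1\in Z_j$, the bimodule $Z_j$ is not a left ideal of $R$. As $R$ is generated by $B$ and $IVI$, we have $VIZ_j\not\subseteq Z_j$. Let $h\le j$ be least with $VIZ_h\not\subseteq Z_j$. We have $VIZ_0I\subseteq VX$, so $VIZ_0\subseteq Z_{j_0}$ and thus $h\ge1$. By (\ref{eq: step}) and the choice of $h$,
$$Xbx_h\ \subseteq\ BVIZ_{h-1}\ \subseteq\ Z_j.$$
On the other hand $Xx_h\not\subseteq Z_j$. Indeed, if $Xx_h\subseteq Z_j$, then
$$VIZ_hI\ =\ VI(IZ_hI)\ \subseteq\ VI(Z_{h-1}+Bx_hB)\ \subseteq\ Z_j,$$
and this gives $VIZ_h\subseteq Z_j$ because $Z_j$ is closed.

So there is a least $i\ge1$ with $M_ix_h\not\subseteq Z_j$. Right multiplication by $x_h$ induces a nonzero homomorphism of left modules $M_i/M_{i-1}\to R/Z_j$. Since $Z_j$ is closed, the image is not killed by $I$. Thus $M_i/M_{i-1}$ is simple and embeds in $R/Z_j$, which is a quotient of $R/BV$. It follows that $y_i$ is defined. Put $x_{j+1}=y_ix_h$. Then $x_{j+1}\in V^{d(j+1)}$ and $x_{j+1}\notin Z_j$, and $Jx_{j+1}\subseteq M_{i-1}x_h\subseteq Z_j$ for some $J\in\mathcal J$, as required.

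Suppose that the construction never stops. For $1\le h\le n$, the space $U^nx_hU^n$ lies in $Z_h\cap V^{(d+2)n}$. By Lemma \ref{lem: square}(2), its image in $R/Z_{h-1}$ has dimension at least $(n+1)^2$. Hence
$$\dim\big(V^{(d+2)n}\big)\ \ge\ n(n+1)^2\qquad\text{for all }n,$$
contradicting ${\rm GKdim}(R)<3$.

Therefore $Z_j=R$ for some $j$. This says that $R=\overline{BEB}$, where $E=V+kx_1+\cdots+kx_j$. So $IRI\subseteq BEB$, and $R=BEB$ by (\ref{eq: standing}). By Lemma \ref{lem: lattice}, $R/aR$ is torsion and $(R/aR)I$ has finite length. Since $R/RI$ is an image of $B/I$, the module $R/aR$ has finite length as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: three}]
We construct a prime algebra $R$ satisfying (\ref{eq: standing}), prove that it is noetherian, and then return to $A$.

We first show that the subalgebra $B+IAI$ is finitely generated, by a variant of an argument of Montgomery and Small \cite{MS}. Since $A$ is simple, it has a frame $W$ with $1\in WIW$. By Theorem \ref{thm: minimal}, $I=BG=GB$ for some finite dimensional subspace $G$. Let $R_0$ be the algebra generated by $B$ and $GW^3G$; it contains $IW^3I$. From $W^2\subseteq W^3IW$ we get $IW^2\subseteq(IW^3I)IW$. So $R_0IW$ is a right ideal of $A$, and it contains $I$. Hence $IAI\subseteq R_0IWI\subseteq R_0$, and $R_0=B+IAI$. Also $AI\subseteq WIAI\subseteq WGR_0$, so $AI$ is a finitely generated right $R_0$-module.

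The set $K=\{r\in R_0: IrI=0\}$ is an ideal of $R_0$, and $K\cap B=0$ because $B$ is prime. Put $R=R_0/K$. Then $R$ is finitely generated, ${\rm GKdim}(R)<3$, $B\subseteq R$ and $R=B+IRI$. If $r\in R_0\setminus K$, the simplicity of $A$ gives $(IAI)r(IAI)=IAI$. So every nonzero ideal of $R$ contains $I$, and $R$ is prime.

Next we check that regular elements of $B$ are regular in $R$. By Lemma \ref{lem: rank}, $F=R\otimes_BQ$ has finite length over $Q$. It contains $Q$, on which $I$ acts nontrivially, so $F$ is a faithful left $R$-module. Since $R/IRI$ is a torsion right $B$-module, we have $F=IF$. Let $T$ be the torsion submodule of the left $B$-module $F$. It is a finitely generated right $Q$-module, so its left annihilator in $B$ is nonzero and $IT=0$. Regular elements of $B$ act injectively, and hence bijectively, on $F/T$. Thus $F/T$ is a left $Q$-module, and so it is flat over $B$. This gives $T=T\cap IF=IT=0$. Each regular element of $B$ therefore acts bijectively on the faithful module $F$, and so is regular in $R$. We have verified (\ref{eq: standing}).

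By Proposition \ref{prop: bimodule}, $R/aR$ is torsion for each regular $a\in B$. So these elements form a right Ore set in $R$. The localization is $R\otimes_BQ$, which is prime and right artinian, and hence simple artinian. Consequently every essential right ideal of $R$ contains a regular element $a$ of $B$. Such a right ideal is finitely generated because $R/aR$ has finite length, and it follows that $R$ is right noetherian. In a descending chain of right ideals of $R$, the rank over $B$ is eventually constant. From that point on each factor is an image of some $(R/aR)^r$ with $a\in B$ regular, and so has finite length. Thus $R$ has right Krull dimension at most $1$.

Finally, $L\mapsto(LI+AIK)/AIK$ is an order preserving map from the right ideals of $A$ to the submodules of the finitely generated right $R$-module $AI/AIK$. It is injective, because
$$(LI+AIK)IA\ =\ LIA\ =\ LAIA\ =\ L.$$
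Hence $A$ is right noetherian and has right Krull dimension at most $1$. The left side is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: domain}]
Let $B$ be the given simple subalgebra. It is a domain of finite GK dimension, so it is Goldie \cite[Proposition 4.13]{KL}. If $J$ were a nonzero proper ideal of $A$, then $B$ would embed in $A/J$, whereas ${\rm GKdim}(A/J)\le{\rm GKdim}(A)-1<2$ by \cite[Proposition 3.15]{KL}. So $A$ is simple and Theorem \ref{thm: three} applies. By Stafford's theorem \cite{St}, one-sided ideals in a simple noetherian ring of Krull dimension at most $1$ have two generators. In the two special cases, $A$ contains the first Weyl algebra or the quantum torus $k_q[x^{\pm1},y^{\pm1}]$, and these are simple of quadratic growth.
\end{proof}

\section{Concluding remarks}
Some condition on ideals is needed in Theorem \ref{thm: minimal}. There are finitely generated prime Goldie algebras of quadratic growth that are not noetherian \cite[Section 3]{Be}, and the quantum plane is noetherian of Krull dimension $2$. The following converse shows that our condition is the right one when the finite dimensional representations have bounded degree.

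\begin{prop}\label{prop: converse}
Let $B$ be a finitely generated prime Goldie algebra of quadratic growth whose finite dimensional simple factor algebras have bounded PI degree. Then $B$ is noetherian of Krull dimension at most $1$ if and only if it has a minimal nonzero ideal.
\end{prop}
\begin{proof}
One direction is Theorem \ref{thm: minimal}. Suppose that $B$ is noetherian of Krull dimension at most $1$. We may assume that $B$ is not simple. Krull dimension and GK dimension agree for finitely generated prime noetherian PI algebras \cite[Sections 6.4 and 13.10]{MR}, so $B$ is not PI. For each regular element $a$, the module $B/aB$ has finite length. The proof of Lemma \ref{lem: count}(1) does not use $I$, so the proof of Theorem \ref{thm: minimal}(2) shows that every nonzero ideal has finite codimension.

Let $J$ be the intersection of the maximal ideals. Then $B/J$ is PI, so $J$ is nonzero and contains a regular element $a$. The chain $aB+J^n$ is constant from some $n=m$ on. Let $E$ be a vector space complement to $J^m$, and put $r=\dim(E)$. For $n\ge m$ we have $B=E+aB+J^n$, and iterating gives
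$$B\ =\ E+aE+\cdots+a^{n-1}E+J^n.$$
So $B/J^n$ has $r$ generators as a left $k[a]$-module. It acts faithfully on this module by right multiplication, and therefore satisfies the standard identity of degree $2r$. Since $B$ is not PI, the ideal $I=\bigcap_nJ^n$ is nonzero. Every nonzero ideal has finite codimension, so it contains a power of $J$, and hence contains $I$.
\end{proof}

The bound $3$ in Theorem \ref{thm: three} and Corollary \ref{cor: domain} cannot be raised. Take multiplicatively independent $p,q\in k^*$, and let
$$A=k[x^{\pm1},y^{\pm1}][z^{\pm1};\sigma],\qquad \sigma(x)=px,\quad\sigma(y)=qy.$$
This is a simple domain of GK dimension $3$, and $x^{\pm1},z^{\pm1}$ generate a simple subalgebra of quadratic growth. But $A$ is free over $k[x^{\pm1},y^{\pm1}]$, so its Krull dimension is at least $2$. The threshold is in fact exactly cubic growth. The proof of Theorem \ref{thm: three} uses the hypothesis ${\rm GKdim}(A)<3$ only to exclude cubic lower bounds, so it remains valid if $\liminf_n\dim(W^n)/n^3=0$ for a frame $W$ of $A$.

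Nor can the subalgebra $B$ simply be omitted from Theorem \ref{thm: three}. Nekrashevych \cite{Ne} constructed finitely generated simple algebras of quadratic growth from minimal subshifts. They contain infinitely many orthogonal idempotents, and so are not noetherian. One would like to replace the existence of $B$ by the assumption that $A$ is Goldie. We have not been able to do this, even in GK dimension $2$.

\begin{quest}
Is every finitely generated simple Goldie algebra of GK dimension less than $3$ noetherian?
\end{quest}

By Theorem \ref{thm: three}, a counterexample could not contain any simple Goldie subalgebra of quadratic growth. Theorem \ref{thm: minimal} also leaves open the case of algebras of Krull dimension $2$, where no minimal ideal is available.

\begin{quest}
Must a finitely generated prime Goldie algebra of quadratic growth be noetherian if it has the ascending chain condition on two-sided ideals?
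\end{quest}

\end{document}
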